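\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Bethe ansatz for the one-dimensional Hubbard model\\
with boundary Kondo impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the open Hubbard chain with a Kondo impurity of arbitrary spin and
two free couplings at each end. Boundary chemical potentials are a special
case. We obtain the eigenvectors, the energies and the Bethe equations, and
prove that the Bethe states are complete for generic couplings. We also show
that a Kondo spin attached to an unmodified Hubbard chain is never Bethe
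solvable. The hopping on the last bond must be changed, and it then fixes the
exchange constant.
\end{abstract}
\centerline{PACS numbers: 71.27.+a, 75.10.Jm, 75.20.Hr}

\section{Introduction}

The one-dimensional (1D) Hubbard model was diagonalized on a ring by Lieb and
Wu \cite{LW}. Shastry \cite{Sha} found its $R$-matrix, and Martins and Ramos
\cite{MR} developed its algebraic Bethe ansatz. The open chain was solved by
Schulz \cite{Sch}, and boundary potentials and fields were added in
\cite{AS,DY,SW}. For boundary chemical potentials, Guan \cite{Guan} derived the
transfer matrix eigenvalue, the energies and the Bethe equations by the
algebraic method, leaving the many-particle vectors in conjectural form. Since
then, arbitrary boundary magnetic fields \cite{Li} and modified boundary
hoppings \cite{Kar} have been treated. Recently Song, Zheng, Cao and Wang
\cite{Song} constructed and solved a chain whose end site is an Anderson
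impurity.

The coupling of a localized spin to the Hubbard chain is less well understood.
Impurities on the ring were introduced through their scattering matrices
\cite{ZS}, or with a modified rule for hopping onto the impurity site \cite{BG}.
Boundary Kondo Hamiltonians are known for extended Hubbard models with larger
symmetry \cite{ZGLG}. For the Hubbard chain itself, Hu and Pu \cite{HP}
postulated a reflection matrix for a spin-$\frac12$ impurity. They matched it to
a Hamiltonian only at small momenta and left the exact Hamiltonian as an open
problem. The conclusion of \cite{Guan} states, without derivation, that adding a
Kondo exchange at the ends preserves integrability. A second question is
completeness. The usual counting \cite{EKS} rests on the string hypothesis and
on the $\eta$-pairing symmetry, which a boundary potential breaks \cite{BF}.

In this paper we give an explicit Kondo Hamiltonian for every impurity spin $S$
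and solve it at every filling (Theorem 1). It contains the chain of \cite{Guan}
and, at $S=0$, that of \cite{Song}. At $S=\frac12$ it answers the question of
\cite{HP}. We prove generic completeness for the whole family, including these
special cases, without a string hypothesis (Theorem 2). Finally, we determine
which on-site impurity couplings are solvable (Theorem 3). A Kondo exchange added
to the unmodified chain is not among them.

Section 2 defines the model. Section 3 constructs the wave functions, and
section 4 solves the hidden $XXX$ open chain and gives the Bethe equations.
Sections 5 and 6 treat completeness and the necessity of our couplings, and
section 7 concludes. The identity needed for a doubly occupied end site is
proved in the Appendix.

\section{The 1D Hubbard model with boundary Kondo impurities}

Take sites $x=0,\dots,L$ with $L\ge3$, fermions $c_{xs}$ ($s=\up,\dn$),
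densities $n_x=n_{x\up}+n_{x\dn}$ and electron spin operators $\mathbf s_x$.
Let $U\ne0$ and
\begin{equation}
H=-\sum_{x=1}^{L-2}\sum_s\bigl(c^\dagger_{xs}c_{x+1,s}+{\rm h.c.}\bigr)
+U\sum_{x=0}^{L}n_{x\up}n_{x\dn}+H_l+H_r .
\label{H}
\end{equation}
Each end carries an impurity $\mathbf S$ of spin $S\ge0$, acting on
$V=\mathbb C^{2S+1}$, and two parameters $\xi$ and $\tau\ne1$. We describe the
left end and omit the label $l$. The term $H_r$ is its mirror image under
$x\to L-x$, with independent $S_r,\xi_r,\tau_r$. Put
\begin{equation}
\rho=S+\tfrac12,\quad \kappa=\frac{2U\tau}{1-\tau},\quad v=\xi\tau,\quad
a=(1-\tau)(1+\xi^2\tau),\quad b=2U\tau\xi .
\label{par}
\end{equation}
For one electron spin $\mathbf s$, define
\begin{equation}
X=\tfrac12+2\,\mathbf s\cdot\mathbf S,\qquad X^2=\rho^2 .
\end{equation}
The operator
$Y=2\,\mathbf s_0\cdot\mathbf S+\frac12(n_{0\up}-n_{0\dn})^2$
equals $X$ when site $0$ is singly occupied and vanishes otherwise. For real
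parameters with $a>|b|\rho$, let $\Gamma$ be the positive operator equal to
\[
1,\qquad (a-bX)^{1/2},\qquad (a^2-b^2\rho^2)^{1/2}
\]
when $n_0=0,1,2$ respectively, and set
$d^\dagger_s=\Gamma c^\dagger_{0s}\Gamma^{-1}$. The boundary term is
\begin{equation}
H_l=-\sum_s\bigl(d^\dagger_sc_{1s}+c^\dagger_{1s}d_s\bigr)
+\kappa Y+\xi(1-\tau)\,n_0+v\,n_1 .
\label{Hl}
\end{equation}

Three special cases explain the parameters.
\begin{itemize}
\item For $\tau=0$ the spin decouples and (\ref{Hl}) is ordinary hopping plus
$\xi n_0$. This is the boundary of \cite{Guan}. We always take $S=0$ when
$\tau=0$.
\item For $S=0$ we recover the Anderson impurity of \cite{Song}, up to the phases
of the hopping amplitudes. In their notation $\tau=-\tan^2\varphi$ and $\xi=-p$.
\item For $\xi=0$ and $t=\sqrt{1-\tau}$ we obtain
\begin{equation}
H_l=-t\sum_s\bigl(c^\dagger_{0s}c_{1s}+{\rm h.c.}\bigr)
+J\Bigl[\mathbf s_0\cdot\mathbf S+\tfrac14(n_{0\up}-n_{0\dn})^2\Bigr],
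\qquad J=4U\,\frac{1-t^2}{t^2}.
\label{Kondo}
\end{equation}
For $U>0$ this gives every antiferromagnetic $J$, and every ferromagnetic
$J>-4U$.
\end{itemize}

It is convenient to remove the square roots by passing to
$\tilde H=\Gamma_l\Gamma_rH\Gamma_r^{-1}\Gamma_l^{-1}$. We have
$\Gamma d_s\Gamma^{-1}=c_{0s}$. The operator
$\Gamma d_s^\dagger\Gamma^{-1}=\Gamma^2c^\dagger_{0s}\Gamma^{-2}$ acts as
$(a-bX)c^\dagger_{0s}$ on an empty site and as $c^\dagger_{0s}(a+bX)$ on a singly
occupied one. Thus only the end hopping changes, and it becomes
\begin{equation}
-\sum_s\Bigl\{c^\dagger_{1s}c_{0s}
+\bigl(a\,c^\dagger_{0s}-b\,[Y,c^\dagger_{0s}]\bigr)c_{1s}\Bigr\}.
\label{Ht}
\end{equation}
This defines $\tilde H$ for all complex parameters with $\tau_l,\tau_r\ne1$. It
conserves the electron number $n$ and commutes with the total spin, impurities
included. From now on we work with $\tilde H$.

\section{Coordinate Bethe ansatz approach}

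An $n$-electron state is an antisymmetric function $\Phi(x_1,\dots,x_n)$ with
values in $\cW=V_l\otimes(\mathbb C^2)^{\otimes n}\otimes V_r$. Let $P_{jk}$
exchange two electron spins and let $\Pi^\pm=(1\pm P)/2$. We write
\[
y(z)=z+z^{-1},\qquad \mu(z)=z-z^{-1},
\]
and introduce the one-particle factors
\begin{equation}
e_0(z)=1+v_lz,\qquad e_x(z)=z^x\ \ (1\le x\le L-1),\qquad
e_L(z)=z^L(1+v_r/z).
\end{equation}
Each end is described by the operator
\begin{equation}
\begin{split}
B(z)&=(1+\xi z)(z^{-1}+\kappa X+\tau z)\\
&=\bigl(y(z)+\xi(1-\tau)+\kappa X\bigr)(1+vz)-(a-bX)z .
\end{split}
\label{B}
\end{equation}
The two forms agree by (\ref{par}).

Fix $z=(z_1,\dots,z_n)\in(\mathbb C^*)^n$ and put $\mu_j=\mu(z_j)$. We call $z$
\emph{regular} if $\mu_j\neq\pm U$ and $\mu_j\pm\mu_k\ne\pm U$ for all $j,k$, and
if all $B_l(z_j^{\pm1})$ and $B_r(z_j^{\pm1})$ are invertible. Let $W$ be the
group of permutations and inversions of the components. For $1\le j<n$, let
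$g_j\in W$ exchange components $j$ and $j+1$. Let $g_0$ and $g_n$ invert the
first and the last component. For regular $z$ our ansatz is
\begin{equation}
\Phi(x)=\sum_{w\in W}A_w\prod_{j=1}^ne_{x_j}(\zeta_j),\qquad \zeta=wz,\qquad
0\le x_1\le\dots\le x_n\le L .
\label{ansatz}
\end{equation}
We require the amplitudes $A_w\in\cW$ to satisfy
\begin{align}
A_{g_jw}&=-P_{j,j+1}R_{j,j+1}\bigl(\mu(\zeta_{j+1})-\mu(\zeta_j)\bigr)A_w
\qquad(1\le j<n),\label{ex}\\
A_{g_0w}&=K_{l,1}(\zeta_1)A_w,\qquad
A_{g_nw}=\zeta_n^{2L}K_{r,n}(1/\zeta_n)A_w,\label{refl}
\end{align}
where
\begin{equation}
R(\nu)=\frac{\nu+UP}{\nu+U},\qquad K(z)=-B(1/z)^{-1}B(z).
\end{equation}
The second subscript of $K$ names the electron on which it acts.

We first identify $K$. If $S=0$, it is a scalar. If $S>0$, then
$(z+\tau/z+\kappa X)^{-1}$ is proportional to $z+\tau/z-\kappa X$. Using
$\kappa(1-\tau)=2U\tau$, we find
\[
(z+\tau/z-\kappa X)(1/z+\tau z+\kappa X)
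=\tau\mu^2+2U\tau\mu X+(1+\tau)^2-\kappa^2\rho^2
=\tau\bigl[(\mu+UX)^2-\theta^2\bigr],
\]
with the impurity rapidity
\begin{equation}
\theta^2=(1+\tau)^2\left[\frac{U^2\rho^2}{(1-\tau)^2}-\frac1\tau\right].
\label{theta}
\end{equation}
Normalizing on the channel $X=\rho$, we get
\begin{equation}
K(z)=-z^{-2}\frac{F(z)}{F(1/z)}\,\hat K(\mu),\qquad
\hat K(\mu)=\frac{(\mu+\theta+UX)(\mu-\theta+UX)}{(\mu+U\rho)^2-\theta^2},
\label{K}
\end{equation}
where
\begin{equation}
F(z)=(1+\xi z)(1+\kappa\rho z+\tau z^2).
\end{equation}
For $S=0$ we put $\hat K=1$. Now $\cL(\nu)=\nu+UX$ is the spin-$S$ Lax operator
of the $XXX$ chain, and $\cL(-\nu)^{-1}\propto\cL(\nu)$. So $\hat K$ is
Sklyanin's dressing \cite{Skl} of the unit matrix. It therefore obeys the
reflection equation
\begin{equation}
R(\mu_2-\mu_1)K_2(z_2)R(\mu_1+\mu_2)K_1(z_1)
=K_1(z_1)R(\mu_1+\mu_2)K_2(z_2)R(\mu_2-\mu_1),
\label{RE}
\end{equation}
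where the subscripts on $K$ label the two electrons. For $S=\frac12$, $\hat K$ is
the matrix postulated in \cite{HP}. As $\tau$ runs through $(0,1)$, $\theta^2$
takes every real value, so (\ref{Kondo}) realizes all of those matrices, with a
definite choice of their scalar phase.

We now check the Schr\"odinger equation. Use local labels $1,2$ for two adjacent
electrons. Write $\langle g\rangle=\sum_w g(\zeta_1,\zeta_2)A_w$, where the factors
of the other electrons are understood. Inside the brackets we write $z_i$,
$y_i$, $\mu_i$ for $\zeta_i$, $y(\zeta_i)$, $\mu(\zeta_i)$. Pairing $w$ with $g_jw$
in (\ref{ex}) shows that, for every symmetric Laurent polynomial $p$,
\begin{equation}
\Pi^+\langle p\rangle=0,\qquad
\Pi^-\langle(\mu_1-\mu_2+U)\,p\rangle=0 .
\label{R12}
\end{equation}
If electron $1$ is the leftmost one, pairing $w$ with $g_0w$ gives, for every
Laurent polynomial $q$,
\begin{equation}
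\langle B_1(z_1)\,q(z_2)\rangle=0 .
\label{R3}
\end{equation}
By the first relation in (\ref{R12}), two electrons on one site form a singlet.
Hence (\ref{ansatz}) extends to an antisymmetric function, which vanishes when
three coordinates coincide.

The value $(\tilde H\Phi)(x)$ is a sum over occupied sites. The contribution of a
site consists of its on-site terms and of the terms in which one of its electrons
is displaced by one step. On a doubly occupied site, moving the first electron to
the left or the second to the right preserves the ordering in (\ref{ansatz}). The
other two moves are obtained from these by applying $-P$. It suffices to show that
each site contributes (\ref{ansatz}) with the extra factor $-\sum y(\zeta_j)$
inserted, the sum running over the electrons on that site. There are four cases.

\emph{One electron at $1\le x\le L-1$.} Let $v_x$ be the potential at $x$. Then
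$-e_{x-1}-e_{x+1}+v_xe_x=-y\,e_x$. At $x=1$ and $x=L-1$ the potential is cancelled
by the extra term in $e_0$ or $e_L$.

\emph{Two electrons at $1\le x\le L-1$.} The contribution is
\[
-(1-P)\bigl[\Phi(x-1,x)+\Phi(x,x+1)\bigr]+(U+2v_x)\Phi(x,x).
\]
The potential cancels as before. The remainder differs from
$-\langle(y_1+y_2)(z_1z_2)^x\rangle$ by
$\Pi^-\langle(\mu_1-\mu_2+U)(z_1z_2)^x\rangle$, which is zero.

\emph{One electron at $0$.} By (\ref{Ht}), $e_0$ is replaced by
$-(a-bX)e_1+(\xi(1-\tau)+\kappa X)e_0$. By (\ref{B}) this equals $-y\,e_0+B$, and
the term $B$ drops out by (\ref{R3}).

\emph{Two electrons at $0$.} Put $\omega_i=1+vz_i$. By (\ref{Ht}) the required
identity is
\begin{equation}
\bigl\langle\bigl(y_1+y_2+U+2\xi(1-\tau)\bigr)\omega_1\omega_2\bigr\rangle
=2\Pi^-(a+bX_1)\langle\omega_1z_2\rangle .
\label{key}
\end{equation}
No parameter is left to adjust here. The Appendix proves that (\ref{key}) holds.

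The site $L$ is handled by the reflection $x_j\to L-x_{n+1-j}$,
$\zeta_j\to1/\zeta_{n+1-j}$. This preserves (\ref{R12}) and turns the second
relation in (\ref{refl}) into the first. We conclude that
\begin{equation}
\tilde H\Phi=E\Phi,\qquad E=-\sum_{j=1}^n\bigl(z_j+z_j^{-1}\bigr),
\label{E}
\end{equation}
whenever (\ref{ex}) and (\ref{refl}) hold.

\section{The nested Bethe ansatz}

It remains to solve (\ref{ex}) and (\ref{refl}). We have
$R(\nu)R(-\nu)=K(z)K(1/z)=1$, the Yang--Baxter equation, and (\ref{RE}) at both
ends. These say that the operators in (\ref{ex}) and (\ref{refl}) respect the
Coxeter relations of the affine Weyl group $W\ltimes\mathbb Z^n$. This is
Cherednik's description of factorized scattering on an interval \cite{Che}. The
translations act trivially on $z$, and they are generated by the round trips
\[
g_j\cdots g_{n-1}\,g_n\,g_{n-1}\cdots g_1\,g_0\,g_1\cdots g_{j-1}.
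\]
Hence a vector $A=A_{\rm id}$ extends to a solution $\{A_w\}$, necessarily unique,
exactly when every round trip fixes it. We denote the resulting wave function by
$\Phi(z,A)$. Explicitly, the condition is
\begin{equation}
Z_jA=\chi(z_j)A\quad(j=1,\dots,n),\qquad
\chi(z)=z^{2L+4}\,\frac{F_l(1/z)F_r(1/z)}{F_l(z)F_r(z)},
\label{quant}
\end{equation}
where, with $R^\pm_k=R_{jk}(\mu_j\pm\mu_k)$,
\begin{equation}
Z_j=R^-_{j+1}\cdots R^-_n\,\hat K_{r,j}(\mu_j)\,
R^+_n\cdots R^+_{j+1}R^+_{j-1}\cdots R^+_1\,
\hat K_{l,j}(\mu_j)\,R^-_1\cdots R^-_{j-1}.
\label{Z}
\end{equation}

Consider the $XXX$ chain with sites $k=l,1,\dots,n,r$, omitting an impurity if its
spin is zero. An electron site has $S_j=\frac12$, $\rho_j=1$ and $\theta_j=\mu_j$.
With a two-dimensional auxiliary space $0$, define
\begin{equation}
\cU(\mu)=\cL_{0r}(\mu+\theta_r)\cdots\cL_{0l}(\mu+\theta_l)\,
\cL_{0l}(\mu-\theta_l)\cdots\cL_{0r}(\mu-\theta_r),\qquad
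\cT(\mu)={\rm Tr}_0\,\cU(\mu).
\end{equation}
The operators $\cT(\mu)$ commute with one another and with the total spin
\cite{Skl,MN}. At $\mu=\mu_j$ we have $\cL_{0j}(0)=UP_{0j}$. Let $\mathcal C^\pm$
be the two products over the sites after $j$, and $\mathcal D$ the double product
over the sites before $j$. Then
\begin{align*}
\cT(\mu_j)&=U\,{\rm Tr}_0\bigl[\mathcal C^+_0\cL_{0j}(2\mu_j)\mathcal C^-_jP_{0j}\bigr]
\mathcal D_j\\
&=U\,\mathcal C^-_j\,{\rm Tr}_0\bigl[\cL_{0j}(2\mu_j)P_{0j}\bigr]\,
\mathcal C^+_j\mathcal D_j ,
\end{align*}
where the second line uses the Yang--Baxter equation. The trace equals
$2\mu_j+2U$, so
\begin{equation}
\cT(\mu_j)=\Delta_jZ_j,\qquad
\Delta_j=2U(\mu_j+U)\prod_{k\ne j}\bigl[(\mu_j+U\rho_k)^2-\theta_k^2\bigr].
\label{TZ}
\end{equation}
For regular $z$ we have $\Delta_j\neq0$.

We use the standard algebraic Bethe ansatz for this chain \cite{Skl,MN}. Let
$\cW_\sigma$ be the space of highest-weight vectors of total spin
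$\sigma=\sum_kS_k-M$. Let $\lambda_1,\dots,\lambda_M\notin\{0,\pm U/2\}$ have
distinct squares and satisfy, with no factor vanishing,
\begin{equation}
\prod_{k=l,r}\frac{(\lambda_\alpha+US_k)^2-\theta_k^2}{(\lambda_\alpha-US_k)^2-\theta_k^2}
\prod_{j=1}^n\frac{(\lambda_\alpha+U/2)^2-\mu_j^2}{(\lambda_\alpha-U/2)^2-\mu_j^2}
=\prod_{\beta\ne\alpha}
\frac{(\lambda_\alpha+U)^2-\lambda_\beta^2}{(\lambda_\alpha-U)^2-\lambda_\beta^2}.
\label{BE2}
\end{equation}
Then, with $|{\rm up}\rangle$ the fully polarized state, the vector
\begin{equation}
A=\cU_{12}(\lambda_1-U/2)\cdots\cU_{12}(\lambda_M-U/2)\,|{\rm up}\rangle
\label{A}
\end{equation}
lies in $\cW_\sigma$ and satisfies $\cT(\mu)A=\Lambda(\mu)A$. The eigenvalue is
given by
\begin{equation}
(2\mu+U)\Lambda(\mu)\,Q(\mu+\tfrac U2)
=2(\mu+U)\Delta(\mu)\,Q(\mu-\tfrac U2)
+2\mu\,\Delta(-\mu-U)\,Q(\mu+\tfrac{3U}2),
\label{TQ}
\end{equation}
where $Q(\mu)=\prod_\alpha(\mu^2-\lambda_\alpha^2)$ and
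$\Delta(\mu)=\prod_k[(\mu+U\rho_k)^2-\theta_k^2]$. At $\mu=\mu_j$ the last term
vanishes, leaving
\begin{equation}
\Lambda(\mu_j)\,Q(\mu_j+U/2)=\Delta_j\,Q(\mu_j-U/2).
\label{Lj}
\end{equation}
Combining (\ref{E}), (\ref{quant}), (\ref{TZ}) and (\ref{Lj}) proves the
following.

\begin{theorem}
Let $z$ be regular and let the $\lambda_\alpha$ be as in (\ref{BE2}). Suppose that
\begin{equation}
z_j^{2L+4}\,\frac{F_l(1/z_j)F_r(1/z_j)}{F_l(z_j)F_r(z_j)}
=\prod_{\alpha=1}^M
\frac{(\mu_j-U/2)^2-\lambda_\alpha^2}{(\mu_j+U/2)^2-\lambda_\alpha^2},
\qquad j=1,\dots,n .
\label{BE1}
\end{equation}
Then $\Phi(z,A)$, with $A$ given by (\ref{A}), satisfies $\tilde H\Phi=E\Phi$ with
$E=-\sum_j(z_j+1/z_j)$. If it is non-zero, it is a highest-weight state of spin
$n/2+S_l+S_r-M$, and in the Hermitian range
$\Gamma_l^{-1}\Gamma_r^{-1}\Phi$ is the corresponding eigenvector of $H$.
\end{theorem}

The familiar variables are $z_j=e^{ik_j}$ and $\mu_j=2i\sin k_j$, so that
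$E=-2\sum_j\cos k_j$. For $\tau_l=\tau_r=0$, equations (\ref{BE2}) and (\ref{BE1})
are the known equations for boundary potentials \cite{AS}, which \cite{Guan}
derives in terms of holes.

\section{Completeness of the Bethe states}

We deform from $U=0$, where the electrons are free and the nested problem becomes
a Gaudin model. Counting Bethe vectors in a degenerate limit is a known strategy
\cite{TV}. The new point here is the treatment of doubly occupied levels.

Consider spins $\mathbf S_k$ at distinct points $x_k$, with Gaudin Hamiltonians
$h_k=\sum_{m\ne k}\mathbf S_k\cdot\mathbf S_m/(x_k-x_m)$. We need two published
facts.
\begin{itemize}
\item[(G1)] For generic $x_k$, the equations
$\sum_kS_k/(\nu_\alpha-x_k)=\sum_{\beta\ne\alpha}1/(\nu_\alpha-\nu_\beta)$,
$\alpha=1,\dots,M$, have only nondegenerate solutions. The associated vectors
$\prod_\alpha\bigl(\sum_kS_k^-/(\nu_\alpha-x_k)\bigr)|{\rm up}\rangle$ form a basis
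of the highest-weight vectors of spin $\sum_kS_k-M$ \cite{SV}.
\item[(G2)] For real distinct $x_k$, the $h_k$ are diagonalizable with simple joint
spectrum on the highest-weight vectors of each total spin \cite{MTV}. (For $sl_2$
the Bethe algebra of \cite{MTV} is generated by the $h_k$.)
\end{itemize}
We also use Chevalley's theorem: the set of parameters for which a system of
polynomial equations and inequations is solvable is constructible. If such a set
is Zariski dense, it contains the complement of a proper algebraic subset.

\begin{lemma}
For $U\ne0$ and arbitrary $\theta_k$, every eigenvalue $\Lambda(\mu)$ of $\cT(\mu)$
on $\cW_\sigma$ satisfies (\ref{TQ}) with an even monic polynomial $Q$ of degree
$2M$, where $M=\sum_kS_k-\sigma$.
\end{lemma}

\noindent\emph{Proof.} Take generic $\theta_k$. At first order in $U$, (\ref{BE2})
becomes the system in (G1), with $x_k=\theta_k^2$ and
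$\nu_\alpha=\lambda_\alpha^2$. Also, $\cU_{12}(\lambda-U/2)/U$ tends to a non-zero
multiple of $\sum_kS_k^-/(\lambda^2-\theta_k^2)$. By the implicit function theorem,
the vectors (\ref{A}) form a basis of $\cW_\sigma$ on a non-empty open set of
$(U,\theta)$. By Chevalley's theorem they do so on a dense set.

The joint spectrum of commuting matrices is continuous, so any $\Lambda$ is a limit
of eigenvalues from this dense set. Normalize the coefficient vectors of the
corresponding polynomials $Q$ and pass to a subsequence. The limit is a non-zero
even solution of (\ref{TQ}), of degree $2M'\le2M$. With $\nu=\mu+U/2$ and
$\sigma'=\sum_kS_k-M'$, equation (\ref{TQ}) gives
\[
\frac{\Lambda(\mu)}{\prod_k(\nu^2-\theta_k^2)}
=2+\frac{U^2}{\nu^2}\Bigl[4\sigma'(\sigma'+1)-2\sum_kS_k(S_k+1)\Bigr]+O(\nu^{-3}).
\]
The approximating eigenvalues have this expansion with $\sigma$ in place of
$\sigma'$. Since $\sigma'\ge\sigma\ge0$, we get $M'=M$. \hfill$\square$

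\begin{theorem}
Fix $L$, $S_l$ and $S_r$. Let $\xi_l,\xi_r,\tau_l,\tau_r\in(-1,1)$ with
$\xi_l+\xi_r\ne0$, and assume $\tau_l\ne\tau_r$ if both spins are non-zero. Then
the following holds for all but finitely many $U$.

For every $n\le2L+2$ and every $\sigma$, the $n$-electron highest-weight states of
spin $\sigma$ have a basis of eigenvectors $\Phi(z,A)$. Here $z$ is regular and
$A\in\cW_\sigma$ is an eigenvector of $\cT(\mu)$. Its eigenvalue has the form
(\ref{TQ}), and
\begin{equation}
\chi(z_j)=\Lambda(\mu_j)/\Delta_j,\qquad
\chi(z_j)\,Q(\mu_j+U/2)=Q(\mu_j-U/2).
\label{polyBE}
\end{equation}
With their spin descendants, these vectors form a basis of the whole Hilbert space.

The same conclusion holds for complex $(U,\xi_l,\xi_r,\tau_l,\tau_r)$ outside a
proper algebraic subset, and likewise within the family $\tau_l=\tau_r=0$.
\end{theorem}

\noindent\emph{Proof.} \emph{Step 1: the free levels.} Let $\chi_0$ be $\chi$ at
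$U=0$. Then $F=(1+\xi z)(1+\tau z^2)$ has no zero in the closed unit disc, so
$\chi_0$ is a Blaschke product of degree $2L+4$. The equation $\chi_0=1$ therefore
has $2L+4$ simple roots, all on the unit circle. They are $\pm1$ and
$\gamma_m^{\pm1}$, $m=1,\dots,L+1$, with ${\rm Im}\,\gamma_m>0$. Put
$\beta_m=\gamma_m\chi_0'(\gamma_m)\neq0$. The standing waves
\[
\varphi_m(x)=e_x(\gamma_m)+K_l(\gamma_m)\,e_x(1/\gamma_m),
\]
in which $K_l$ is now a scalar, are non-zero one-particle eigenfunctions at $U=0$.
Their energies are distinct, so they form a basis of $\mathbb C^{L+1}$.

Next we have
\[
\frac{\chi_0(z)}{\chi_0(-z)}
=\prod_{k=l,r}\frac{1-\xi_k^2-\xi_k\mu(z)}{1-\xi_k^2+\xi_k\mu(z)} .
\]
This equals $1$ only if $\mu(z)(\xi_l+\xi_r)(1-\xi_l\xi_r)=0$. Hence $-\gamma_m$ is
never a root of $\chi_0=1$. It follows that $y(\gamma_m)\ne0$ and that the numbers
$\mu(\gamma_m)^2\in(-4,0)$ are distinct. At $U=0$ an impurity has
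$\theta^2=-(1+\tau)^2/\tau$, which lies outside $[-4,0]$ and determines $\tau$.
Thus the points $\mu(\gamma_m)^2,\theta_l^2,\theta_r^2$ are real and distinct.

\emph{Step 2: the spin vectors.} Assign the $n$ electrons to levels $m(j)$, with at
most two in each level. Call $j,j'$ a pair if $m(j)=m(j')$. Set
\[
U=\epsilon^2,\qquad z_j=\gamma_{m(j)}\,e^{\epsilon u_j},
\]
with $u_j\ne u_{j'}$ for pairs. Define $G_j=(Z_j-1)/\epsilon$ for paired $j$, and
$G_j=(Z_j-1)/\epsilon^2$ for unpaired $j$. By (\ref{Z}) and Step 1, these commuting
operators are holomorphic in $(\epsilon,u)$ near $\epsilon=0$. At $\epsilon=0$ they
equal, respectively,
\begin{equation}
G_j=\frac{P_{jj'}-1}{y(\gamma_{m(j)})\,(u_j-u_{j'})},\qquad
G_j=2\mu_j\sum_{k\ne j}\frac{2\,\mathbf S_j\cdot\mathbf S_k-S_k}{\mu_j^2-\theta_k^2}.
\label{G}
\end{equation}
Each is a multiple of a Hermitian operator.

Restrict to the subspace in which all pairs are singlets. There the pairs add only
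constants to the second expression. It becomes, up to a non-zero factor and a
constant, the Gaudin Hamiltonian $h_j$ of the unpaired electrons and the
impurities, at the points $x_k=\theta_k^2$. At fixed total spin, the impurity
Hamiltonians $h_l,h_r$ are determined by the others, because $\sum_kh_k=0$ and
$\sum_kx_kh_k=\sum_{k<m}\mathbf S_k\cdot\mathbf S_m$. By (G2), the singlet subspace
of $\cW_\sigma$ has a basis of joint eigenvectors $A^0$, and each has a joint
eigenvalue that is simple in all of $\cW_\sigma$.

Fix such an $A^0$ and a value of $u$. Choose a linear combination of the $G_j$ for
which the eigenvalue of $A^0$ is simple. Analytic perturbation theory gives a
holomorphic eigenvector $A(\epsilon,u)$ of this combination near that point, equal
to $A^0$ at $\epsilon=0$. By commutativity it is an eigenvector of every $G_j$, and
also of $\cT(\mu)$ when $\epsilon\ne0$.

\emph{Step 3: the momenta.} We have
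$\chi(z_j)=1+\epsilon\beta_{m(j)}u_j+O(\epsilon^2)$. After subtracting $1$ and
dividing by $\epsilon$, the conditions (\ref{quant}) are holomorphic equations for
$u$. At $\epsilon=0$ they read
\[
\beta_mu_j=0\quad\text{(unpaired)},\qquad
\beta_mu_j=-\frac{2}{y(\gamma_m)(u_j-u_{j'})}\quad\text{(paired)}.
\]
A pair is solved by $u_j=-u_{j'}=(-\beta_my(\gamma_m))^{-1/2}$, and we apply Step 2
at this value of $u$. In the variables $u_j\pm u_{j'}$ the Jacobian of a pair is
${\rm diag}(\beta_m,2\beta_m)$. The implicit function theorem therefore gives a
solution $u(\epsilon)$. For small $\epsilon\ne0$ the resulting $z$ is regular,
because the splitting of a pair has exact order $\epsilon$, whereas
$U=\epsilon^2$.

\emph{Step 4: independence.} As $\epsilon\to0$, every $R$ and every $\hat K$ tends
to $1$. The sum over inversions in (\ref{ansatz}) then produces the standing waves,
and the sum over permutations antisymmetrizes them. Thus $\Phi(z,A)$ tends to a
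non-zero multiple of
\[
\sum_{s_1,\dots,s_n}A^0_{s_1\dots s_n}\,
\varphi^\dagger_{m(1)s_1}\cdots\varphi^\dagger_{m(n)s_n}|0\rangle,\qquad
\varphi^\dagger_{ms}=\sum_x\varphi_m(x)c^\dagger_{xs}.
\]
As the occupation pattern and $A^0$ vary, these states form a basis of the
highest-weight states in question. So the vectors $\Phi(z,A)$ form a basis for all
small $U\ne0$.

The existence of such a basis is expressed by polynomial equations and inequations
in the parameters and the data $(z,A)$. The set of good values of $U$ is therefore
constructible. It is infinite, hence cofinite. The good points just found are
Zariski dense in the full parameter space, and in the family $\tau_l=\tau_r=0$,
which gives the last assertion. Finally, (\ref{TQ}) and (\ref{polyBE}) follow from
Lemma 1, (\ref{TZ}) and (\ref{Lj}). \hfill$\square$

\medskip
The Bethe equations appear in Theorem 2 in polynomial form. They give (\ref{BE2})
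and (\ref{BE1}) whenever the roots of $Q$ are nonsingular. We do not claim that
singular roots never occur.

\section{Necessity of the boundary couplings}

We now ask which on-site impurity couplings are solvable. Take the half-line
$x\ge0$, with hopping $t>0$ on the bond $(0,1)$, hopping $1$ elsewhere, and real
interaction $U\ne0$ on the sites $x\ge1$. Couple site $0$ to an arbitrary
finite-dimensional Hilbert space $V$ by a Hermitian operator that conserves $n_0$
and vanishes when $n_0=0$. This operator acts as some $C$ on $\mathbb C^2\otimes V$
when $n_0=1$, and as some $D$ on $V$ when $n_0=2$.

Call the model \emph{Bethe solvable} if the following holds for all $(z_1,z_2)$ in
some non-empty open set and all $A\in\mathbb C^2\otimes\mathbb C^2\otimes V$. The
two-electron Schr\"odinger equation has a solution $\Psi$ that equals
$\sum_{w\in W}A_w\zeta_1^{x_1}\zeta_2^{x_2}$ for $1\le x_1\le x_2$, with
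$A_{\rm id}=A$. In other words, two electrons are reflected without diffraction.

\begin{theorem}
For $t\ne1$, the model is Bethe solvable if and only if
\[
D=U,\qquad C=\frac{2U(1-t^2)}{t^2}\Bigl(\frac12+2\,\mathbf s\cdot\mathbf S\Bigr)
\]
for some representation $\mathbf S$ of $su(2)$ on $V$. That is, it must be a direct
sum of the models (\ref{Kondo}).

For $t=1$, Bethe solvability forces the four entries $C_{ss'}\in{\rm End}\,V$ to
commute. In particular, an exchange $J\,\mathbf s_0\cdot\mathbf S$ with $J\ne0$ and
$S\ge\frac12$ on the unmodified chain is not Bethe solvable, whatever potential and
interaction are put on site $0$.
\end{theorem}

\noindent\emph{Proof.} Sufficiency follows from section 3 with $\xi=0$. For
necessity, put $\tau=1-t^2$, take $(z_1,z_2)$ generic, and let
$f(x_1,x_2)=\langle z_1^{x_1}z_2^{x_2}\rangle$. Distinct exponentials are linearly
independent. So antisymmetry and the equations at $(x,x)$, $x\ge2$, give
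(\ref{ex}). The equations at $(1,x)$ give $t\Psi(0,x)=f(0,x)$ for $x\ge2$. Those at
$(0,x)$, $x\ge3$, then give the left relation in (\ref{refl}), with
$B(z)=z^{-1}+C+\tau z$. Since $A$ is arbitrary, (\ref{RE}) holds, and by
rationality it holds identically.

If $t=1$, then $K(z)=-C/z+O(z^{-2})$ at large $z$. Letting $z_1,z_2\to\infty$ in
(\ref{RE}) with a fixed generic ratio gives $[C_1,C_2]=0$, which is the assertion.

Now let $t\ne1$ and $\kappa=2U\tau/(1-\tau)$. At large $z$,
\[
K(z)=-\tau\Bigl[1+\frac{1-\tau}{\tau z}\,C+O(z^{-2})\Bigr].
\]
The coefficient of $1/z_1$ in (\ref{RE}) gives $[C_1+\kappa P,K_2(z_2)]=0$. Hence
\begin{equation}
[C_1+\kappa P,\,C_2]=0 .
\label{gl2}
\end{equation}
The equations at $(0,2)$ and $(0,1)$ give $t\Psi(0,1)=f(0,1)$ and
$t^2\Psi(0,0)=f(0,0)$. In the notation of the Appendix, the equation at $(0,0)$ is
then
\[
(\cE+D)[1]=(1-\tau)[\eta+\delta].
\]
Equations (\ref{a1}) and (\ref{a2}) hold here with $\Omega=1$ and with $\kappa$
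replaced by the partial trace $\bar C=C_{\up\up}+C_{\dn\dn}$. Subtracting the last
display from (\ref{a1}) gives $(U+\bar C-D)[1]=2\tau[\delta]$. Then (\ref{a2})
gives
\[
2\tau U(\cE+U+\bar C)[1]=\bigl(U(1+\tau)+(1-\tau)\cE\bigr)(U+\bar C-D)[1].
\]
For generic $z$ the map $A\mapsto[1]$ is onto the singlet subspace, since it tends
to $2(1-\tau)^2\Pi^-A$ as $z_1,z_2\to\infty$. So this is an operator identity on
$V$. Comparing powers of $\cE$ gives $U+\bar C-D=\kappa$ and $\bar C=\kappa$. Thus
$D=U$, and $C=\kappa(\frac12+2\,\mathbf s\cdot\mathbf S)$ for three Hermitian
operators $S^a$. For this $C$, equation (\ref{gl2}) reads
$[S^a,S^b]=i\varepsilon^{abc}S^c$. \hfill$\square$

\section{Conclusion}

We have solved the open Hubbard chain with a spin-$S$ impurity and two continuous
parameters at each end. The eigenvectors are (\ref{ansatz}) and (\ref{A}), the
energies are (\ref{E}), and the Bethe equations are (\ref{BE2}) and (\ref{BE1}).
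The Bethe states are complete for generic couplings. This also holds for the chain
with boundary potentials of \cite{Guan} and for the Anderson boundary of
\cite{Song}. Theorem 3 shows that the Kondo model proposed in \cite{Guan} becomes
Bethe solvable only after the end bond and the end site are modified as in
(\ref{Kondo}).

Some questions remain. We have not located the exceptional values of $U$. Theorem 2
also excludes the point $\xi_l=\xi_r=0$, where $\eta$-pairing descendants are to be
expected. Moreover, we have not constructed a $K$-matrix for Shastry's $R$-matrix
when $S>0$, so the Hubbard transfer matrix of \cite{Guan} is not extended here. The
end site and the impurity together have dimension $4(2S+1)$, as does a bound-state
representation of centrally extended $su(2|2)$ \cite{Bei}. This suggests that the
$K$-matrix is a dressing of the scalar one by that representation.

\section*{Appendix}

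We prove (\ref{key}). The factors of the other electrons are constant on each coset
of the eight-element group generated by $g_0$ and $g_1$. So we may restrict
$\langle\cdot\rangle$ to one coset. Put
\[
[g]=\Pi^-\langle g\rangle,\qquad \eta=z_1+z_2,\qquad \pi=z_1z_2,\qquad
\delta=z_2-z_1 .
\]
The number $\cE=y_1+y_2=\eta(1+\pi^{-1})$ is constant on the coset. Also
$\mu_1-\mu_2=-\delta(1+\pi^{-1})$ and $y_2-y_1=\delta(1-\pi^{-1})$. For symmetric
$p$ the vector $\langle p\rangle$ is a singlet, so (\ref{R12}) gives
\begin{equation}
\Pi^-X_1\langle p\rangle=\tfrac12[p],\qquad
[\delta(1+\pi^{-1})p]=U[p].
\label{a0}
\end{equation}

Let $\Omega=(1+\xi z_1)(1+\xi z_2)$. Use the first form of (\ref{B}) in (\ref{R3})
with $q=1+\xi z_2$, and project on the singlet. Since $2z_1=\eta-\delta$ and
$2/z_1=(\eta+\delta)/\pi$, we obtain
\[
\bigl[\bigl((\eta+\delta)/\pi+\kappa+\tau(\eta-\delta)\bigr)\Omega\bigr]=0 .
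\]
Substitute $[\delta\Omega/\pi]=U[\Omega]-[\delta\Omega]$ and
$[\eta\Omega/\pi]=\cE[\Omega]-[\eta\Omega]$. This gives
\begin{equation}
(\cE+U+\kappa)[\Omega]=(1+\tau)[\delta\Omega]+(1-\tau)[\eta\Omega].
\label{a1}
\end{equation}
Taking $p=\eta\Omega$ in (\ref{a0}) gives $U[\eta\Omega]=\cE[\delta\Omega]$. Hence
\begin{equation}
U(\cE+U+\kappa)[\Omega]=\bigl(U(1+\tau)+(1-\tau)\cE\bigr)[\delta\Omega].
\label{a2}
\end{equation}
By (\ref{par}), the coefficient on the right is $(1-\tau)(\cE+U+\kappa)$. Therefore
$(1-\tau)[\delta\Omega]=U[\Omega]$ whenever $\cE\ne-U-\kappa$. By (\ref{RE}), one
amplitude of the coset may be held fixed while the regular pair $(z_1,z_2)$ varies,
and the other seven depend continuously on the pair. So the restriction on $\cE$
can be dropped. Multiplying by $2\tau/(1-\tau)$, we get
\begin{equation}
[(2\tau\delta-\kappa)\Omega]=0 .
\label{a3}
\end{equation}

Now put $\omega=\omega_1\omega_2$. The polynomial
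$\omega_1z_2+z_1\omega_2=\eta+2v\pi$ is symmetric, and
$\omega_1z_2-z_1\omega_2=\delta$. By (\ref{a0}), the right side of (\ref{key})
therefore equals
\[
2\Pi^-(a-bX_1)\langle z_1\omega_2\rangle+2a[\delta]+b[\eta+2v\pi].
\]
Use the second form of (\ref{B}) in (\ref{R3}) with $q=\omega_2$. It shows that the
first term is $[(2y_1+2\xi(1-\tau)+\kappa)\omega]$. The left side of (\ref{key})
minus the right side is thus
\[
\bigl[(y_2-y_1+U-\kappa)\omega-2a\delta-b(\eta+2v\pi)\bigr]
=\bigl[2\delta(\omega-a)-\kappa\omega-b(\eta+2v\pi)\bigr],
\]
where we used (\ref{a0}) with $p=\omega$. Direct substitution of (\ref{par}) gives
\[
\omega-a=\tau\bigl\{\Omega-\xi^2(1-\tau)(1+\pi)\bigr\},\qquad
\kappa\omega+b(\eta+2v\pi)=\kappa\bigl\{\Omega-\xi^2(1-\tau)^2\pi\bigr\}.
\]
The difference of the two sides of (\ref{key}) is therefore
\[
[(2\tau\delta-\kappa)\Omega]
+2\tau(1-\tau)\xi^2\,\bigl[\bigl(U-\delta(1+\pi^{-1})\bigr)\pi\bigr].
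\]
The first term vanishes by (\ref{a3}), and the second by (\ref{a0}) with $p=\pi$.
This proves (\ref{key}).

\begin{thebibliography}{99}
\bibitem{LW} E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. 20 (1968) 1445.
\bibitem{Sha} B. S. Shastry, J. Stat. Phys. 50 (1988) 57.
\bibitem{MR} M. J. Martins and P. B. Ramos, Nucl. Phys. B 522 (1998) 413.
\bibitem{Sch} H. Schulz, J. Phys. C 18 (1985) 581.
\bibitem{AS} H. Asakawa and M. Suzuki, J. Phys. A 29 (1996) 225.
\bibitem{DY} T. Deguchi and R. Yue, arXiv:cond-mat/9704138.
\bibitem{SW} H.-Q. Zhou, Phys. Rev. B 54 (1996) 41; M. Shiroishi and M. Wadati,
J. Phys. Soc. Jpn. 66 (1997) 2288.
\bibitem{Guan} X.-W. Guan, J. Phys. A 33 (2000) 5391, arXiv:cond-mat/9908054.
\bibitem{Li} Y.-Y. Li, J. Cao, W.-L. Yang, K. Shi and Y. Wang, Nucl. Phys. B 879
(2014) 98, arXiv:1311.0432.
\bibitem{Kar} I. N. Karnaukhov, Europhys. Lett. 70 (2005) 218.
\bibitem{Song} R. Song, M. Zheng, J. Cao and Y. Wang, \emph{An integrable
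Anderson-impurity problem embedded in the one-dimensional Hubbard model},
arXiv:2509.07799.
\bibitem{ZS} A. A. Zvyagin and P. Schlottmann, Phys. Rev. B 56 (1997) 300.
\bibitem{BG} P.-A. Bares and K. Grzegorczyk, arXiv:cond-mat/9810310.
\bibitem{ZGLG} H.-Q. Zhou, X.-Y. Ge, J. Links and M. D. Gould,
arXiv:cond-mat/9908036.
\bibitem{HP} Z.-N. Hu and F.-C. Pu, Europhys. Lett. 45 (1999) 514,
arXiv:cond-mat/9901074.
\bibitem{EKS} F. H. L. Essler, V. E. Korepin and K. Schoutens, Phys. Rev. Lett. 67
(1991) 3848; Nucl. Phys. B 384 (1992) 431.
\bibitem{BF} G. Bed\"urftig and H. Frahm, J. Phys. A 30 (1997) 4139.
\bibitem{Skl} E. K. Sklyanin, J. Phys. A 21 (1988) 2375.
\bibitem{Che} I. V. Cherednik, Theor. Math. Phys. 61 (1984) 977; Commun. Math.
Phys. 150 (1992) 109.
\bibitem{MN} L. Mezincescu and R. I. Nepomechie, Int. J. Mod. Phys. A 6 (1991) 5231.
\bibitem{TV} V. Tarasov and A. Varchenko, Int. Math. Res. Not. (1995) 637.
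\bibitem{SV} I. Scherbak and A. Varchenko, Moscow Math. J. 3 (2003) 621,
arXiv:math/0112269.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, J. Amer. Math. Soc. 22 (2009)
909.
\bibitem{Bei} N. Beisert, J. Stat. Mech. (2007) P01017.
\end{thebibliography}

\end{document}
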